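# Time-Optimal Cooling of Quantum Registers through a Single Damped Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how quickly a quantum system can be purified when one of its qubits decays at unit rate and unitary control is fast. For two qubits an optimal protocol was known only under a conjecture of Malvetti. We prove this conjecture and give the optimum in closed form. We then determine the minimal cooling time in every dimension up to an additive constant: reaching infidelity $\varepsilon$ from a state of rank $r\ge3$ takes time $2\ln\frac1\varepsilon+(\lceil r/2\rceil-2)\ln\ln\frac1\varepsilon+O(1)$. At fixed infidelity, $N$ qubits in a state $\tau^{\otimes N}$ take time $NS(\tau)/\omega+O(\sqrt N)$, where $\omega\approx0.2785$. We also solve V-systems with any number of levels exactly.

## I. INTRODUCTION

A quantum register has to be brought to a pure state before it is used. Often only one of its qubits is in contact with a cold bath, and all entropy must leave through this qubit. Algorithmic cooling treats this situation in discrete rounds [7], [8]. In continuous time, the obvious scheme swaps the qubits into the damped position one after another. It serves as a benchmark in [6], where small registers are also optimized numerically. For $N$ maximally mixed qubits it needs a time of order $N\ln(N/\varepsilon)$.

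Proofs of optimality usually pass to a control system for the eigenvalues of the state. This approach was introduced in [3] for the three-level $\Lambda$-system, made rigorous in [2], and applied to a general qubit in [4]. Ladder systems with concave rates are covered by the majorization theorem of [5], but that hypothesis fails for a damped qubit inside a register. Control-independent speed limits for the purity appear in [9], [10].

The work closest to ours is that of Malvetti [1]. It solves rank-one qubit systems and the three-level V-system. It also solves the *spin-spin system*, consisting of two qubits of which one is damped, assuming a conjecture on the achievable derivatives [1, Conj. VI.3]. We remove this assumption and extend the last two examples to arbitrary dimension.

Our main result, Theorem VII.2, gives the optimal infidelity of any register at large times up to a constant factor. For rank at least three it decays with exponent $1/2$, whatever the size of the register. The qubit-by-qubit scheme has exponent $1/N$.

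### Outline

Secs. II and III fix the model and recall the reduction to eigenvalues. Sec. IV solves all V-systems. Sec. V proves the spin-spin conjecture. Sec. VI derives speed limits for the elementary symmetric polynomials of the state, which replace the conjecture in higher dimensions. Sec. VII gives matching protocols for two qubits, for arbitrary registers at high precision, and for large registers. Standard facts on majorization and eigenvalues are taken from [12], [13].

## II. PRELIMINARIES

### A. Full control system

The state is a density matrix $\rho$ on $\mathbb C^n$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. As in [1] it evolves by

$$
\dot\rho=-\mathrm i\Big[H_0+\sum_ju_j(t)H_j,\rho\Big]+\sum_k\Big(V_k\rho V_k^*-\tfrac12\{V_k^*V_k,\rho\}\Big). \tag{F}
$$

The controls $u_j$ are locally integrable and not subject to any bound, and the $\mathrm iH_j$ generate at least $\mathfrak{su}(n)$.

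Except in Sec. IV we study the *register system*. Here $n$ is even and there is one Lindblad term,

$$
V=\sigma_-\otimes\mathbb 1_{n/2},\qquad \sigma_-=|0\rangle\langle1|.
$$

Thus $V$ maps $B=\operatorname{ran}V^*$ isometrically onto $A=\operatorname{ran}V=B^\perp$. The case $n=4$ is the spin-spin system.

### B. Definition of cooling

The infidelity of $\rho$ with the nearest pure state is $1-\lambda_1$. For a given initial state $\rho_0$ we put

$$
\varepsilon^\star(T)=\inf_u\big(1-\lambda_1(T)\big),\qquad T^\star(\varepsilon)=\inf\{T:\varepsilon^\star(T)\le\varepsilon\}.
$$

Other common costs, such as the entropy $S$, are Schur-concave. This means that they do not increase when a spectrum is replaced by one that majorizes it.

## III. REDUCED CONTROL SYSTEM

For a unitary $U$ let $J_{ij}(U)=\sum_k|\langle i|U^*V_kU|j\rangle|^2$. The reduced control system is

$$
\dot\lambda_i=\sum_j\big(J_{ij}(U(t))\lambda_j-J_{ji}(U(t))\lambda_i\big),\tag{R}
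$$

with measurable $U(t)$. The set of possible right-hand sides at $\lambda$ is denoted $\mathsf{derv}(\lambda)$. We use the following known result.

**Proposition III.1** ([2, Thm. 2.4], [1, Prop. III.2], [11, Ch. 2.4, Thm. 2]). *The ordered spectrum of any solution of (F) solves (R). Conversely, let $\lambda$ solve $\dot\lambda\in\operatorname{conv}\mathsf{derv}(\lambda)$ on $[0,T]$, with $T>0$, starting at the spectrum of $\rho_0$. Then $\operatorname{diag}\lambda(T)$ is a limit of states reachable from $\rho_0$ in time $T$ under (F).*

Protocols may therefore use instantaneous permutations and convex combinations of the resulting generators. When describing a protocol we keep the labels of the populations fixed and do not reorder them.

In the register system a permutation gives a *matching*. The levels are split into pairs $(i\leftarrow j)$, and population flows from $j$ to $i$ at unit rate. Every matching occurs. We write

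$$
M_1=(1\leftarrow2)(3\leftarrow4)\cdots(n-1\leftarrow n).
$$

Since $VV^*+V^*V=\mathbb 1$, every $U$ satisfies

$$
\sum_j(J_{ij}+J_{ji})=1\quad\text{for all } i. \tag{1}
$$

Hence $\dot\lambda_i\ge-\lambda_i$, and the ordered spectrum obeys $\dot\lambda_1\le\lambda_2\le1-\lambda_1$. For states of rank two this already gives $\varepsilon^\star(T)=\lambda_2(0)\mathrm e^{-T}$, attained by $M_1$.

## IV. 'WARM-UP': OPTIMAL COOLING OF V-SYSTEMS

Consider the Lindblad terms $\sqrt{\gamma_j}\,|1\rangle\langle j|$ with $\gamma_2\ge\dots\ge\gamma_n\ge0$. The case $n=3$ is solved in [1]. Let $\rho_0$ have rank $r\ge2$ and define

$$
b_k=\sum_{j=2}^k\big(\ln\lambda_j(0)-T\gamma_j\big),\qquad k=1,\dots,r.
$$

Let $\hat b$ be the least concave majorant of this sequence, and let $\zeta_j=\hat b_j-\hat b_{j-1}$. This construction is familiar from convex minimization over base polytopes [14].

**Theorem IV.1.** *For every V-system, $\varepsilon^\star(T)=\sum_{j=2}^r\mathrm e^{\zeta_j}$. The optimum is attained by holding at most $r-1$ permutations of the excited levels for suitable times.*

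*Proof.* By (R) we have $\dot\lambda_j\ge-\kappa_j\lambda_j$, where the $\kappa_j$ are the diagonal entries of $U^*\operatorname{diag}(0,\gamma_2,\dots,\gamma_n)U$. Ky Fan's inequality gives $\sum_{j=2}^k\kappa_j\le\sum_{j=2}^k\gamma_j$. Therefore $\sum_{j=2}^k\ln\lambda_j(T)\ge b_k$.

The left side is concave in $k$, so it is even at least $\hat b_k$. Thus $(\ln\lambda_j(T))_{j=2}^r$ weakly majorizes $\zeta$. As the exponential is increasing and convex, the lower bound follows.

For the converse put $x_j=\ln\lambda_j(0)-\zeta_j$. Between consecutive indices at which $\hat b=b$, the sequence $\zeta$ is constant and $x$ is non-increasing. On such a block the partial sums of $x$ are at most those of $T\gamma$, and the totals agree. So $x$ is a convex combination of permutations of $T(\gamma_2,\dots,\gamma_r)$. By Carathéodory's theorem $r-1$ permutations suffice.

Keep $\lambda_1$ in the ground level and hold each permutation for the corresponding fraction of $T$. The excited populations end at $\lambda_j(0)\mathrm e^{-x_j}=\mathrm e^{\zeta_j}$. ∎

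## V. ACHIEVABLE DERIVATIVES

In this section $n=4$, and $\lambda$ need not be ordered.

**Theorem V.1** (Conjecture VI.3 of [1]). *For every $\lambda$, the convex hull of $\mathsf{derv}(\lambda)$ equals the convex hull of the derivatives produced by matchings.*

By continuity we may assume that the entries of $\lambda$ are positive and distinct. We use the coordinates $y=\lambda+\dot\lambda$. By (1), $y$ lies in the probability simplex.

### A. The polytope

For $\{i,j,k,l\}=\{1,2,3,4\}$ put $m_{ik}=\lambda_k+\min(\lambda_j,\lambda_l)$. The following description is stated in other coordinates, without proof, in [1, Lem. VI.4].

**Lemma V.2.** *The points $y$ produced by matchings have as convex hull the set of probability vectors satisfying*

$$
\sum_{k\ne i}\frac{y_k}{m_{ik}}\ge1,\qquad i=1,\dots,4. \tag{2}
$$

*Proof.* The matching $(i\leftarrow j)(k\leftarrow l)$ gives $y_i=\lambda_i+\lambda_j$ and $y_k=\lambda_k+\lambda_l$. So there are two such points on the edge $ik$ of the simplex: one with $y_k=m_{ik}$, called $p_{ik}$, and one with $y_i=m_{ki}$, called $p_{ki}$. Since $m_{ik}+m_{ki}<1$, the part of this edge satisfying (2) is $[p_{ik},p_{ki}]$.

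Equality in the $i$-th inequality cuts out the triangle with vertices $p_{ik}$, $k\ne i$. These vertices satisfy the other three inequalities strictly. Hence at most one of the inequalities (2) is tight at any point of the simplex.

A vertex of the set defined by (2) therefore has two vanishing coordinates. It lies on an edge and is one of the $p_{ik}$. ∎

### B. The triangular facets

*Proof of Theorem V.1.* We must show that every achievable $y$ satisfies (2). Relabel so that $i=1$ and $\lambda=(a,b,c,d)$ with $b>c>d$. Work in the eigenbasis of $\rho$, and write $V,A,B$ for the rotated operator and subspaces. Let $P_A$ be the projection onto $A$, and set

$$
W=\operatorname{diag}(0,\,c+d,\,b+d,\,b+d).
$$

Then (2) reads

$$
\operatorname{tr}(WV\rho V^*)+\operatorname{tr}(W\rho P_A)\ge(b+d)(c+d).
$$

Replacing $a$ by $0$ can only lower the left side, so we take $\rho=\operatorname{diag}(0,b,c,d)$. Let $w_1\le w_2$ be the eigenvalues of the compression of $W$ to $A$. Let $\mu_1\ge\mu_2$ be those of the compression of $\rho$ to $B$. By the trace rearrangement inequality, the left side is at least

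$$
g(A)=w_1\mu_1+w_2\mu_2+\operatorname{tr}(W\rho P_A).
$$

*Step 1: we may assume $|1\rangle\in A$ or $|1\rangle\in B$.* Otherwise there are $x\in(0,1)$ and an orthonormal basis $|1\rangle,f,\alpha_0,\beta_0$ such that

$$
A=\operatorname{span}\{\alpha_0,\sqrt{1-x}\,|1\rangle+\sqrt x f\},\qquad B=\operatorname{span}\{\beta_0,\sqrt x\,|1\rangle-\sqrt{1-x}\,f\}.
$$

Let $x$ vary in $[0,1]$ with this basis fixed. Since $W|1\rangle=0$, the compression of $W$ is $DGD$, with $D=\operatorname{diag}(1,\sqrt x)$ and a fixed $G\ge0$. It has the same spectrum as $G^{1/2}D^2G^{1/2}$, which is of the form $G_0+x\,\xi\xi^*$. Likewise, the compression of $\rho$ has the spectrum of a matrix $G_1+(1-x)\chi\chi^*$. Consequently

$$
w_1\mu_1+w_2\mu_2=\min_{Z\in\mathrm U(2)}\operatorname{tr}\big[(G_0+x\,\xi\xi^*)\,Z\,(G_1+(1-x)\chi\chi^*)\,Z^*\big].
$$

Each trace is a quadratic in $x$ with leading coefficient $-|\xi^*Z\chi|^2$, so the minimum is concave. The last term of $g$ is affine in $x$. Thus $g$ is smallest at $x=0$ or $x=1$.

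*Step 2: $|1\rangle\in B$.* Here $\mu_1=\langle\beta_0|\rho|\beta_0\rangle$, $\mu_2=0$ and $w_1\ge c+d$. Hence

$$
g\ge\operatorname{tr}(W\rho)-\langle\beta_0|(W-c-d)\rho|\beta_0\rangle\ge\operatorname{tr}(W\rho)-(b-c)c.
$$

This suffices, because $\operatorname{tr}(W\rho)=(b+d)(c+d)+b(c+d)$.

*Step 3: $|1\rangle\in A$.* Put $\pi_j=|\langle j|\alpha_0\rangle|^2$, so that $\pi_2+\pi_3+\pi_4=1$. Then $w_1=0$ and $w_2=b+d-(b-c)\pi_2$. Expanding gives

$$
g-(b+d)(c+d)=w_2(\mu_2-d)-(b+d)(c-d)\pi_4. \tag{3}
$$

Now $B$ is the orthogonal complement of $\alpha_0$ in $\operatorname{span}\{|2\rangle,|3\rangle,|4\rangle\}$. The determinant of a compression to a hyperplane is the expectation of the adjugate in the unit normal. Applied to $\operatorname{diag}(b-d,c-d,0)$ this gives

$$
(\mu_1-d)(\mu_2-d)=(b-d)(c-d)\pi_4.
$$

Moreover $\rho\le c\,\mathbb 1+(b-c)|2\rangle\langle2|$, and unit vectors $v\in B$ satisfy $|\langle2|v\rangle|^2\le1-\pi_2$. So

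$$
\mu_1-d\le(b-d)-(b-c)\pi_2\le\frac{b-d}{b+d}\,w_2.
$$

Since $\mu_2\ge d$, the last two displays show that (3) is non-negative. ∎

## VI. SPEED LIMITS

We return to arbitrary even $n$. Let $e_m$ be the $m$-th elementary symmetric polynomial of the eigenvalues of $\rho$. Its derivative along (F) depends on $\rho$ but not on the Hamiltonian. Define

$$
\Delta_m=\dot e_m+\lfloor m/2\rfloor\,e_m.
$$

Below, $C$ denotes positive constants depending only on $n$, and $\asymp$ means equality up to such constants. A non-increasing, non-negative list $x$ of length at most $n$ satisfies

$$
e_j(x)\asymp x_1\cdots x_j\asymp x_j\,e_{j-1}(x). \tag{4}
$$

### A. A parity bound

Choose an orthonormal basis $v_k$ of $B$ that diagonalizes the compression of $\rho$, and put $u_k=Vv_k$. Call $u_k$ and $v_k$ *partners*. For a subset $X$ of the basis $\{u_k,v_k\}$, call an element *single* if its partner is not in $X$. Let $\nu(X)$ be the number of single elements.

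The principal minor $[X]$ of $\rho$ is the Gram determinant of the vectors $g_s=\rho^{1/2}s$, $s\in X$. Let $\Pi_X$ be the projection onto their span.

**Lemma VI.1.** *We have $\Delta_m=L_m+I_m\ge0$, where*

$$
L_m=\sum_{|X|=m}\lfloor\nu(X)/2\rfloor\,[X],\qquad I_m=\sum_k\ \sum_{|Y|=m-1,\ u_k\notin Y}[Y]\,\|\Pi_Yg_{v_k}\|^2.
$$

*Proof.* Recall that $e_m=\sum_{|X|=m}[X]$. The anticommutator in (F) rescales rows and columns. It contributes $-[X]$ for each $v_k\in X$.

The jump term is $V\rho V^*=\sum_k\|g_{v_k}\|^2u_ku_k^*$. For each $k$ and each $Y\not\ni u_k$ of size $m-1$ it contributes

$$
\|g_{v_k}\|^2[Y]=[Y]\,\|\Pi_Yg_{v_k}\|^2+[Y\cup\{v_k\}],
$$

where the last term is omitted if $v_k\in Y$.

These last terms cancel exactly the losses due to single elements $v_k$. What remains is $I_m$ and a loss $[X]$ for each of the $(m-\nu(X))/2$ pairs of partners in $X$. Adding $\lfloor m/2\rfloor e_m$ gives the claim. ∎

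The bound $\dot e_m\ge-\lfloor m/2\rfloor e_m$ is an analogue of the odd-set inequalities for matchings [15]. For $m=3$ it already limits the cooling exponent to $1/2$. To obtain the next order we compare neighbouring degrees.

**Lemma VI.2.** *For $3\le m\le n-2$,*

$$
\lambda_{m+2}\,\Delta_{m-1}\le C\Delta_m,\qquad \Delta_{m+1}\le C\lambda_{m-1}\,\Delta_m.
$$

*Proof.* We prove both inequalities for $I$ and for $L$ separately.

*The terms $I$.* Fix $k$, write $g=g_{v_k}$, and let

$$
\theta=\sum_{s\ne u_k}g_sg_s^*=\rho-g_{u_k}g_{u_k}^*.
$$

Let $\theta_i$ be the eigenvalues of $\theta$, and let $\hat g_i$ be the components of $g$ in an eigenbasis. Let $\theta^{(i)}$ be the list of eigenvalues with $\theta_i$ deleted. Summing over $|Y|=m-1$ with $u_k\notin Y$, the Cauchy–Binet formula gives $\sum_Y[Y]=e_{m-1}(\theta)$ and

$$
\sum_Y[Y]\,\|(\mathbb 1-\Pi_Y)g\|^2=e_m(\theta+gg^*)-e_m(\theta)=\sum_i|\hat g_i|^2e_{m-1}(\theta^{(i)}).
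$$

By subtraction, the $k$-th summand of $I_m$ equals

$$
\sum_i|\hat g_i|^2\,\theta_i\,e_{m-2}(\theta^{(i)}).
$$

By interlacing, the $j$-th largest entry of $\theta^{(i)}$ lies in $[\lambda_{j+2},\lambda_j]$. Now (4) yields $\lambda_mI_{m-1}\le CI_m$ and $I_{m+1}\le C\lambda_{m-1}I_m$.

*The terms $L$.* Up to constants, $L_j$ is the sum of the minors $[X]$ with $|X|=j$ and $\nu(X)\ge2$. Take such an $X$ with $[X]>0$, and fix two single elements $s,s'\in X$.

Suppose $|X|=m-1$. Add any element $i$ other than the partners of $s$ and $s'$. Both remain single. The ratios $[X\cup\{i\}]/[X]$ are all but two of the diagonal entries of the Schur complement $\rho/X$. Their sum is thus at least the third largest eigenvalue of $\rho/X$.

After padding with zeros, $\rho/X$ differs from $\rho$ by a matrix of rank $m-1$. So this eigenvalue is at least $\lambda_{m+2}$, and $\lambda_{m+2}[X]\le L_m$.

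Suppose $|X|=m+1$. Remove any element $i\ne s,s'$. Again both remain single. The ratios $[X\setminus\{i\}]/[X]$ are $m-1$ diagonal entries of the inverse of the principal submatrix on $X$. Their sum is at least the sum of the $m-1$ smallest eigenvalues of this inverse. By interlacing it is at least $1/\lambda_{m-1}$, so $[X]\le\lambda_{m-1}L_m$.

Summing over $X$ completes the proof. ∎

### B. A doubling inequality

Let $\rho_0$ have rank $r\ge3$, and put $K=\lceil r/2\rceil-1$. Along any solution of (F) define

$$
E_k(t)=\mathrm e^{kt}\,e_{2k+1}(\rho(t)),\qquad k=0,\dots,K.
$$

By Lemma VI.1 these functions are positive and non-decreasing.

**Proposition VI.3.** *For $1\le k\le K-1$ and $t\ge0$,*

$$
E_k(2t)\ge C^{-1}\,t\,\sqrt{E_{k-1}(t)E_{k+1}(t)}.
$$

*Proof.* Put $m=2k+1$ and $\delta_j=\Delta_j/e_j\ge0$, so that $\delta_m=\dot E_k/E_k$. Define

$$
s_-=\frac{e_{m-1}^2}{e_{m-2}e_m},\qquad s_+=\frac{e_{m+1}^2}{e_me_{m+2}},\qquad Q=\frac{\sqrt{e_{m-2}e_{m+2}}}{e_m}=\frac{\sqrt{E_{k-1}E_{k+1}}}{E_k}.
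$$

Newton's inequalities $e_j^2\ge e_{j-1}e_{j+1}$ give $s_\pm\ge1$ and $s_-s_+\le Q^{-2}$. Hence $\Lambda=\max(\ln s_-,\ln s_+)$ satisfies

$$
0\le\Lambda\le2\ln(1/Q)\le2/Q. \tag{5}
$$

By (4) we have $s_-\asymp\lambda_{m-1}/\lambda_m$, $s_+\asymp\lambda_{m+1}/\lambda_{m+2}$ and $Q^2\asymp\lambda_{m+1}\lambda_{m+2}/(\lambda_{m-1}\lambda_m)$. Lemma VI.2 then gives

$$
\delta_{m-1}\le C\delta_m\frac{\lambda_m}{\lambda_{m+2}}\asymp\frac{\delta_m}Q\sqrt{\frac{s_+}{s_-}},\qquad
\delta_{m+1}\le C\delta_m\frac{\lambda_{m-1}}{\lambda_{m+1}}\asymp\frac{\delta_m}Q\sqrt{\frac{s_-}{s_+}}.
$$

Since $\frac d{dt}\ln e_j=\delta_j-\lfloor j/2\rfloor$ and $m$ is odd,

$$
\tfrac d{dt}\ln s_\pm=-1+2\delta_{m\pm1}-\delta_m-\delta_{m\pm2}\le-1+2\delta_{m\pm1}.
$$

Apply this to whichever of $s_\pm$ is larger. Almost everywhere we obtain

$$
\dot\Lambda\le-1+\frac{C\delta_m}{Q}=-1+\frac{C\dot E_k}{\sqrt{E_{k-1}E_{k+1}}}.
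$$

Let $R=E_k(2t)/\sqrt{E_{k-1}(t)E_{k+1}(t)}$. Integrating over $[t,2t]$ and using that the $E_j$ are non-decreasing gives $t\le\Lambda(t)+CR$. By (5), $\Lambda(t)\le2/Q(t)\le2R$. Hence $t\le(C+2)R$. ∎

**Corollary VI.4.** *There is $\eta>0$, depending only on $n$, such that every solution satisfies*

$$
E_k(t)\ge\kappa\,(\eta t)^{k(K-k)}\qquad(0\le k\le K,\ t>0),
$$

*where $\kappa=e_{2K+1}(\rho_0)>0$.*

*Proof.* Since $e_{j+1}\le e_1e_j=e_j$, we always have $E_k\ge\kappa$. This settles $k\in\{0,K\}$ and all $t\le1/\eta$.

The exponents $p_k=k(K-k)$ satisfy $(p_{k-1}+p_{k+1})/2=p_k-1$. If the claim holds at time $t$ for all $k$, Proposition VI.3 gives, for $1\le k\le K-1$,

$$
E_k(2t)\ge(C\eta)^{-1}\kappa(\eta t)^{p_k}.
$$

For $\eta=2^{-n^2}/C$ this is at least $\kappa(2\eta t)^{p_k}$. Induction over dyadic time intervals finishes the proof. ∎

## VII. OPTIMAL COOLING

### A. Spin-spin system

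Let the ordered initial spectrum be $(a_0,b_0,c_0,d_0)$ with $c_0>0$. Put $p_0=b_0+d_0$ and $q_0=c_0+d_0$.

Consider the protocol proposed in [1]: apply $(1\leftarrow2)(3\leftarrow4)$ for time $t_1$, then $(1\leftarrow3)(2\leftarrow4)$ for time $t_2$. Switching between these matchings amounts to swapping the two qubits. At $T=t_1+t_2$ the last three populations are

$$
p_0\mathrm e^{-t_1}-d_0\mathrm e^{-T},\qquad q_0\mathrm e^{-t_2}-d_0\mathrm e^{-T},\qquad d_0\mathrm e^{-T}. \tag{6}
$$

**Theorem VII.1.** *Every spectrum reachable at time $T$ is majorized by the outcome of this protocol for some $t_1+t_2=T$. Thus one swap suffices for every continuous Schur-concave cost. In particular,*

$$
\varepsilon^\star(T)=\begin{cases}q_0+b_0\mathrm e^{-T},&\mathrm e^T\le p_0/q_0,\\[1mm] 2\sqrt{p_0q_0}\,\mathrm e^{-T/2}-d_0\mathrm e^{-T},&\mathrm e^T\ge p_0/q_0,\end{cases}
$$

*which is attained for $t_2=\frac12\max\{0,\,T-\ln(p_0/q_0)\}$.*

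*Proof.* Let $(a,b,c,d)$ be the ordered spectrum along any solution. Set $\varepsilon=b+c+d$ and $q=c+d$. By (1) and by (2) with $i=1$,

$$
\dot\varepsilon\ge-b,\qquad\dot q\ge-q,\qquad\dot d\ge-d,\qquad q\dot\varepsilon+(b-c)\dot q\ge-bq.
$$

For $0\le\vartheta\le(b-c)/q$, interpolate between the first and the last inequality. For larger $\vartheta$, add a multiple of the second to the last. This gives

$$
\dot\varepsilon+\vartheta\dot q\ge-\max\{b,\,c+\vartheta q\}\qquad\text{for all }\vartheta\ge0. \tag{7}
$$

Define

$$
\delta=d_0\mathrm e^{-t}\le d,\quad P=p_0q_0\mathrm e^{-t},\quad x=\min\{q,q_0,\sqrt P\},\quad h=\varepsilon+\delta-x-P/x.
$$

Then $h(0)=0$. With $\vartheta=P/x^2-1\ge0$ we have, almost everywhere,

$$
\dot h=\dot\varepsilon+\vartheta\dot x+b+(q-x)-h.
$$

Consider times at which $h<0$. Where $x=q_0$ or $x=\sqrt P$, the term $\vartheta\dot x$ vanishes almost everywhere, so $\dot h\ge0$. Where $x=q$, we have $\dot x=\dot q$ almost everywhere, and

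$$
c+\vartheta q=b+\delta-d-h\le b-h.
$$

So (7) again gives $\dot h\ge0$. It follows that $h\ge0$ at all times.

At time $T$ we have $q_0\mathrm e^{-T}\le x\le q_0$. Choose $t_2\in[0,T]$ with $q_0\mathrm e^{-t_2}=x$. The sums of the last one, two and three entries of (6) are $\delta$, $x$ and $x+P/x-\delta$. They are at most $d$, $q$ and $\varepsilon$, respectively, which proves the majorization. Minimizing the third sum over $t_2$ gives the formula. ∎

### B. Arbitrary registers

We can now prove the main result.

**Theorem VII.2.** *Let $n$ be even, let $\rho_0$ have rank $r\ge3$, and put $K=\lceil r/2\rceil-1$. There is $c>0$, depending only on $n$ and $\rho_0$, such that*

$$
c\,T^{(K-1)/2}\mathrm e^{-T/2}\ \le\ \varepsilon^\star(T)\ \le\ 2\sqrt{\mathrm e}\;T^{(K-1)/2}\mathrm e^{-T/2}
$$

*whenever $T\ge1$ and $T\ge(K+1)\ln T$. Consequently, as $\varepsilon\to0$,*

$$
T^\star(\varepsilon)=2\ln\tfrac1\varepsilon+\big(\lceil r/2\rceil-2\big)\ln\ln\tfrac1\varepsilon+O(1).
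$$

*Proof. Lower bound.* If $\lambda_1=1-\varepsilon$, then

$$
e_3\le(1-\varepsilon)\varepsilon^2/2+\varepsilon^3/6\le\varepsilon^2/2.
$$

Corollary VI.4 with $k=1$ gives $e_3(\rho(T))\ge\kappa(\eta T)^{K-1}\mathrm e^{-T}$. So we may take $c=\sqrt{2\kappa\eta^{K-1}}$.

*Protocol.* Diagonalize the state with ordered eigenvalues. Only the first $2K+2$ levels can be occupied. Pair the remaining levels among themselves, and write $z_j=\sum_{i\ge j}\lambda_i$.

1. For time $(K+\frac12)\ln T$, apply the uniform average of all matchings of the first $2K+2$ levels, with each pair directed towards the smaller index. Each level then decays into each smaller one at rate $1/(2K+1)$. Hence $\dot z_j=-\frac{j-1}{2K+1}z_j$, and afterwards $z_j\le T^{-(j-1)/2}$.

2. For time $\frac12\ln T$, apply $M_1$. This multiplies $\lambda_{2k}$ by $T^{-1/2}$ and leaves $z_{2k+1}$ unchanged. Afterwards $z_{2k}\le2T^{-k}$.

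3. For the remaining time $t=T-(K+1)\ln T$, apply the average of $M_1$ and $M_2$. The matching $M_2$ consists of $(1\leftarrow3)$, the pairs $(2k-2\leftarrow2k+1)$ for $2\le k\le K$, and $(2K\leftarrow2K+2)$.

During the last stage,

$$
\dot z_{2k}=-\tfrac12(z_{2k}-z_{2k+2})\quad(1\le k\le K),\qquad \dot z_{2K+2}=-z_{2K+2}\le-\tfrac12z_{2K+2}.
$$

Integrating this triangular system and using $t\le T$ gives

$$
z_2\le\mathrm e^{-t/2}\sum_{k=1}^{K+1}2T^{-k}\frac{(t/2)^{k-1}}{(k-1)!}\le\frac{2\sqrt{\mathrm e}}T\,\mathrm e^{-t/2}=2\sqrt{\mathrm e}\;T^{(K-1)/2}\mathrm e^{-T/2}.
$$

Finally, $\dot\lambda_1\le1-\lambda_1$ shows that $T^\star(\varepsilon)\to\infty$ as $\varepsilon\to0$. Inverting the two bounds gives the expansion of $T^\star$. ∎

For a full-rank state of $N\ge2$ qubits, the coefficient of $\ln\ln\frac1\varepsilon$ is $2^{N-1}-2$. It vanishes for two qubits, in agreement with Theorem VII.1. The lower bound holds for all coherent controls, while the protocol uses only permutations after the initial diagonalization. Other controls can therefore save at most a bounded amount of time.

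### C. Large registers

Theorem VII.2 keeps the dimension fixed. We now give bounds that are uniform in the dimension. Let

$$
\omega=\max_{0<x\le1}\frac{x\ln(1/x)}{1+x}\approx0.2785.
$$

The maximum is attained at $x=\omega$, and $\ln(1/\omega)=1+\omega$. The same maximization arises in the cooling power of two-level refrigerators [16]. That the largest entropy reduction governs an asymptotic rate is in the spirit of [17].

Write $S_\alpha=\frac1{1-\alpha}\ln\operatorname{tr}\rho_0^\alpha$ for the Rényi entropies of the initial state.

**Theorem VII.3.** *For all even $n$, all $\rho_0$ and all $p,\varepsilon\in(0,1)$,*

$$
\frac{S_{1+p}-(1+\frac1p)\ln\frac1{1-\varepsilon}}{\omega(1+p)^2}\ \le\ T^\star(\varepsilon)\ \le\ \frac{S_{1/(1+p)}+\frac1p\ln\frac2\varepsilon}{\omega(1-p)}+\ln\frac2\varepsilon.
$$

*In particular, for a fixed qubit state $\tau$, fixed $\varepsilon$ and $\rho_0=\tau^{\otimes N}$,*

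$$
T^\star(\varepsilon)=N\,S(\tau)/\omega+O(\sqrt N).
$$

*Proof. Lower bound.* For $x\in(0,1]$ we have $x(1-x^p)\le p\,x\ln(1/x)\le p\omega(1+x)$. Also $1+x\le1+x^{1+p}+p\le(1+p)(1+x^{1+p})$. Taking $x=\lambda_j/\lambda_i$ yields

$$
\lambda_j(\lambda_i^p-\lambda_j^p)\le p\omega(1+p)\big(\lambda_i^{1+p}+\lambda_j^{1+p}\big).
$$

This is trivially true also when $\lambda_j=0$ or $\lambda_j>\lambda_i$. By (R) and (1),

$$
\tfrac d{dt}\operatorname{tr}\rho^{1+p}=(1+p)\sum_{i,j}J_{ij}\lambda_j(\lambda_i^p-\lambda_j^p)\le p\omega(1+p)^2\operatorname{tr}\rho^{1+p}.
$$

The trace starts at $\mathrm e^{-pS_{1+p}}$ and must reach at least $(1-\varepsilon)^{1+p}$. This gives the lower bound.

*Protocol.* Diagonalize and order the state. Group the levels into blocks $\{2j+1,2j+2\}$ for $j=0,\dots,n/2-1$. Set $X_{0l}=0$, and for $j\ge1$ set

$$
X_{jl}=\frac1{1+\omega}\,\operatorname{length}\Big(\big(\omega(j-1),\omega j\big]\cap[l,l+1)\Big).
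$$

The rows with $j\ge1$ sum to $\omega/(1+\omega)$, and each column sums to at most $1/(1+\omega)$. So $X+X^\top$ is doubly substochastic, and it lies entrywise below a doubly stochastic matrix $D$.

Regard $D_{jl}$ as the weight of the pair $\{2j+1,2l+2\}$. By Birkhoff's theorem these weights are a convex combination of matchings. Direct every pair towards its smaller index. Then each level of block $j$ decays into block $l$ at rate at least $X_{jl}$, and no population moves to a larger index.

Since $X_{jl}>0$ implies $l\le\omega j$, the moment $\Phi=\sum_jj^p(\lambda_{2j+1}+\lambda_{2j+2})$ satisfies

$$
\dot\Phi\le-\frac{\omega(1-\omega^p)}{1+\omega}\,\Phi\le-p\omega(1-p)\,\Phi.
$$

The second step uses $\omega^p=\mathrm e^{-p(1+\omega)}$, $1-\mathrm e^{-s}\ge s-s^2/2$ and $1+\omega<2$.

Initially $i\le\sum_l(\lambda_l/\lambda_i)^{1/(1+p)}$ whenever $\lambda_i>0$. As in Arıkan's guessing bound [18], this gives

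$$
\Phi(0)\le\sum_ii^p\lambda_i\le\exp\big(pS_{1/(1+p)}\big).
$$

After time $\big(S_{1/(1+p)}+\frac1p\ln\frac2\varepsilon\big)/\big(\omega(1-p)\big)$ we have $\Phi\le\varepsilon/2$. So at most $\varepsilon/2$ of the population lies outside levels $1$ and $2$. Applying $M_1$ for time $\ln(2/\varepsilon)$ then leaves at most $\varepsilon/2$ in level $2$.

For $\rho_0=\tau^{\otimes N}$, both Rényi entropies equal $N(S(\tau)+O(p))$. Take $p=N^{-1/2}$. ∎

A maximally mixed register is thus cooled in asymptotically $\ln2/\omega\approx2.49$ lifetimes per qubit, and no control does better. The qubit-by-qubit scheme needs about $\ln N$ lifetimes per qubit.

## VIII. CONCLUSION

We proved the spin-spin conjecture of [1], which makes the two-qubit protocol unconditionally optimal, and we solved V-systems in every dimension. For a register with one damped qubit we found the minimal cooling time up to an additive constant at high precision, and to leading order for many qubits. The high-precision lower bound rests on a parity constraint and on a comparison between neighbouring symmetric polynomials. It does not require knowing the set of achievable derivatives.

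For $n\ge6$ we have not determined the exact optimum at finite time, nor the constant in Theorem VII.2. It also remains open whether Theorem V.1 extends to these dimensions. Finally, the protocols assume unbounded control. The lower bounds remain valid for bounded control, but whether they can then be approached is a separate question.
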